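\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,upref}
\usepackage[mathcal]{euscript}

\newcommand{\bydef}{:=}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
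\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title{Loop algebras and the Jacobson radical of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Jacobson radical of an algebra graded by a torsion-free group need not be graded. Counterexamples over every countable field are obtained as loop algebras, graded by a three-generated solvable ordered group. More generally, let $Z$ be a central subgroup of $G$ such that the radical of every $G/Z$-graded algebra is graded. Over a countable field, a necessary and sufficient condition is found for the same to be true of $G$. In characteristic zero, with $G/Z$ locally residually finite, the condition is that $G$ be locally residually finite.
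\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Elduque and Kochetov \cite{EK}, following \cite{ABFP,BL,MZ}, described graded simple modules over an algebra $\cR$, graded by an abelian group $G$, in terms of simple modules. The link is the loop construction. If $\pi:G\to G/H$ is the natural homomorphism and $\cV$ is a $G/H$-graded module, then
\[
L_\pi(\cV)=\bigoplus_{g\in G}\cV_{\pi(g)}\otimes g
\]
is a $G$-graded module. Each character of $H$ gives a quotient of $L_\pi(\cV)$ that is a twist of $\cV$. Over an algebraically closed field of characteristic zero, these quotients separate the elements of $L_\pi(\cV)$, and for finite $H$ the loop module is their direct sum. So the loop modules of simple modules are again controlled by simple modules.

How much of this is true for an arbitrary group $G$? Every simple module $\cV$ still has a loop module $\cV\otimes\FF G$, on which $r_g\in\cR_g$ acts as $r_g\otimes g$. The least one can ask is that it be annihilated by the Jacobson radical $J(\cR)$. An element annihilates $\cV\otimes\FF G$ if and only if all its homogeneous components annihilate $\cV$. We thus arrive at one of the basic questions about graded rings: \emph{is $J(\cR)$ a graded ideal?}

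Bergman \cite{Ber} proved that it is for $G=\ZZ$, and Cohen and Montgomery \cite{CM} did so for finite $G$ of order invertible in $\cR$. The answer is also positive for free groups \cite{JP}, for finite-dimensional algebras in characteristic zero (see \cite{Chi} for recent general results of this kind), and for locally residually finite groups in characteristic zero. The group algebra of a cyclic group of order $p$, in characteristic $p$, shows that torsion can be an obstruction. Whether there is any other obstruction has been studied since the early 1980s; see \cite{JKP,KO,Kel,MNZ}. To our knowledge, the question has remained open for torsion-free groups, for unique product groups, and even for ordered groups, and no counterexample over a field of characteristic zero was known for any group.

\medskip

We answer it in the negative in all these cases. \emph{There is a three-generated solvable ordered group $G$ such that, over every countable field, some finitely generated unital $G$-graded algebra has a Jacobson radical that is not graded} (Theorem \ref{th:ordered}). The counterexamples come from loop algebras relative to a central subgroup, the setting to which the constructions of \cite{ABFP,EK} carry over unchanged. In this setting we identify the obstruction exactly: over a countable field of characteristic zero, the property that all radicals are graded passes from $G/Z$ to a central extension $G$ if and only if the central elements involved are detected by finite quotients. There is a corresponding criterion in characteristic $p$ (Theorem \ref{th:criterion}).

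The construction makes one element after another quasi-regular while protecting a fixed element. This plan is familiar from constructions of nil algebras such as \cite{Smo}. The idea of carrying it out by inserting finite blocks into periodic weighted shifts is one we remember from a counterexample to K\"othe's conjecture announced in 2026, although no result of that work is used. The main new ingredient is Theorem \ref{th:relation}, which produces the required blocks from the absence of finite-dimensional representations.

\medskip

Section \ref{se:prelim} collects the known facts about radicals and loop algebras that will be needed.

In Section \ref{se:relations}, we consider a central element $z$ of a finitely generated group that is invisible in all irreducible finite-dimensional representations. We show that this forces a linear relation of a special form among products of matrices over $\FF\langle z\rangle$ (Theorem \ref{th:relation}).

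Section \ref{se:construction} turns such relations into graded homomorphisms between matrix algebras over a free algebra. Their direct limit leads to a loop algebra whose radical is nonzero but contains no nonzero homogeneous element (Theorem \ref{th:main}).

The converse is proved in Section \ref{se:central}, giving the criterion for central extensions. Section \ref{se:examples} applies it to ordered groups, including a residually finite one, and to a finitely presented torsion-free group.

The last section shows that the cardinality of the field really matters: for the ordered groups of Section \ref{se:examples}, the radical is always graded over an uncountable field (Theorem \ref{th:uncountable}).

\section{Loop algebras and the radical}\label{se:prelim}

We fix a field $\FF$ of characteristic $p\ge0$, with algebraic closure $\wb{\FF}$. Algebras are associative $\FF$-algebras, not necessarily unital, and $\cR^1=\FF1\oplus\cR$. An element $a\in\cR$ is \emph{quasi-regular} if $1-a$ is invertible in $\cR^1$. The radical $J(\cR)$ is the largest ideal consisting of quasi-regular elements. It is also the intersection of the annihilators of the simple left modules.

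Groups are multiplicative, with neutral element $e$, and are not assumed abelian. If $p=0$, then $e$ is the only \emph{$p$-element} of a group, and every finite group is a \emph{$p'$-group}.

\begin{df}
A group $G$ has \emph{property} (J) \emph{over $\FF$} if $J(\cR)$ is a graded ideal for every $G$-graded $\FF$-algebra $\cR=\bigoplus_{g\in G}\cR_g$.
\end{df}

\begin{proposition}\label{pr:known}
Let $G$ be a group.
\begin{romanenumerate}
\item $G$ has property \textup{(J)} if and only if all its finitely generated subgroups do.
\item If $G$ has finite order $n$ and $\cR$ is $G$-graded, there is a graded ideal $J'$ with $J(\cR)^n\subseteq J'\subseteq J(\cR)$. If $G$ is a $p'$-group, then $J(\cR)$ is graded.
\item If all finitely generated subgroups of $G$ are residually finite $p'$-groups, then $G$ has property \textup{(J)}.
\end{romanenumerate}
\end{proposition}
\begin{proof}
Property (J) clearly passes to subgroups. For $H\le G$, let $\cR_H=\bigoplus_{h\in H}\cR_h$. The projection $\cR\to\cR_H$ is a map of $\cR_H$-bimodules, so the quasi-inverse of a quasi-regular element of $\cR_H$ lies in $\cR_H$. Hence $J(\cR)\cap\cR_H\subseteq J(\cR_H)$. Given $a\in J(\cR)$ and $r\in\cR$, let $H$ be generated by their supports. If $H$ has property (J), then each component $a_g$ lies in $J(\cR_H)$, so $ra_g$ is quasi-regular. As $r$ is arbitrary, $a_g\in J(\cR)$. This gives (i).

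Part (ii) is \cite[Theorem 4.4]{CM}, applied to $\cR^1$. For (iii), we may assume $G$ finitely generated. Given $a\in J(\cR)$, apply (ii) to the grading induced by a finite $p'$-quotient of $G$ that separates the support of $a$.
\end{proof}

Let $Z$ be a central subgroup of $G$ and let $\pi:G\to G/Z$ be the natural homomorphism. The \emph{loop algebra} of a $G/Z$-graded algebra $\cB$ is
\[
L_\pi(\cB)\bydef\bigoplus_{g\in G}\cB_{\pi(g)}\otimes g\subseteq\cB\otimes\FF G.
\]
It is a $G$-graded algebra over the commutative ring $\FF Z$. The following characterization is the one used in \cite{ABFP,EK} for abelian $G$.

\begin{lemma}\label{le:loop}
Let $\cR$ be a $G$-graded algebra that is also an $\FF Z$-algebra, with $y\cR_g=\cR_{gy}$ for all $y\in Z$ and $g\in G$. Let $\omega$ be the augmentation ideal of $\FF Z$. Then $\cB=\cR/\omega\cR$ is $G/Z$-graded and $\cR\simeq L_\pi(\cB)$ as $G$-graded $\FF Z$-algebras.
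\end{lemma}
\begin{proof}
We have $\bigoplus_{y\in Z}\cR_{gy}=\cR_g\oplus\omega\cR_g$. Hence the homomorphism $r_g\mapsto(r_g+\omega\cR)\otimes g$ is bijective in each degree.
\end{proof}

\section{Central elements and relations among matrices}\label{se:relations}

\emph{In this section and the next, $G$ is finitely generated and $z\ne e$ is a central element satisfying the following condition:}
\begin{equation}\label{eq:star}
\text{the image of $z$ in every finite quotient of $G$ is a $p$-element.}
\end{equation}
We put $Z=\langle z\rangle$ and $C=\FF Z$.

\begin{lemma}\label{le:star}
\begin{romanenumerate}
\item $z^m\in[G,G]$ for some $m\ge1$.
\item If $z$ acts as a scalar $\zeta$ in a nonzero finite-dimensional representation of $G$ over $\wb{\FF}$, then $\zeta=1$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
If (i) fails, some homomorphism $G\to\ZZ$ is nonzero on $z$. Reducing it modulo a large prime contradicts \eqref{eq:star}.

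Suppose that $\zeta\ne1$ in (ii). The representation is defined over a finitely generated subring $D\subseteq\wb{\FF}$ containing $(\zeta-1)^{-1}$. The quotient of $D$ by a maximal ideal is a finite field, of characteristic $p$ if $p>0$. Over this field $z$ acts as a scalar different from $1$, which is not a $p$-element.
\end{proof}

Choose a finite alphabet $X$ and elements $g_x\in G$, $x\in X$, that generate $G$ as a monoid. Let $X^*$ be the free monoid on $X$, with empty word $\emptyset$, and extend $x\mapsto g_x$ to a homomorphism $w\mapsto g_w$. Put
\[
X^*_Z\bydef\{w\in X^*: g_w\in Z\}.
\]
For each word $w$, fix a word $w'$ with $g_{w'}=g_w^{-1}$.

\begin{theorem}\label{th:relation}
Let $\mu:X^*\to M_d(C)$ be a homomorphism of monoids such that $\mu(w)\equiv0\pmod{z-1}$ for all sufficiently long words $w$. Then there are a finite set $\Omega\subseteq X_Z^*$ and scalars $\alpha_w\in\FF$, $w\in\Omega$, with
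\[
\sum_{w\in\Omega}\alpha_w=1\qquad\text{and}\qquad\sum_{w\in\Omega}\alpha_w\,g_w\,\mu(w)=0.
\]
\end{theorem}

\begin{proof}
For $w\in X_Z^*$, put $\nu(w)=g_w\mu(w)\in M_d(C)$. The map $\nu$ is multiplicative, so the $\FF$-span $\Lambda$ of these matrices is a unital algebra. Assume that the theorem is false. Then there is a well-defined algebra homomorphism
\[
\psi:\Lambda\to\FF,\qquad \psi(\nu(w))=1\quad(w\in X_Z^*).
\]
We will derive a contradiction in five steps. Let $\cO=\wb{\FF}[[s]]$ and $\KK=\wb{\FF}((s))$.

\smallskip

\noindent$\bullet$\quad \emph{There is an $\FF$-algebra homomorphism $\iota:C\to\KK$ such that the $\cO$-span $\Lambda'$ of $\iota(\Lambda)$ in $M_d(\KK)$ admits an $\cO$-algebra homomorphism $\psi':\Lambda'\to\cO/s\cO=\wb{\FF}$ with $\psi'(\iota\nu(w))=1$ for all $w\in X_Z^*$.}

Suppose first that $z$ has finite order. The finitely many homomorphisms $C\to\wb{\FF}$ induce homomorphisms $\Lambda\otimes\wb{\FF}\to M_d(\wb{\FF})$ whose kernels have nilpotent product. So $\psi\otimes1$ vanishes on one of these kernels. Take the corresponding $\iota:C\to\wb{\FF}\subseteq\KK$ and extend scalars to $\cO$.

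Now let $z$ have infinite order and put $\frp=\ker\psi$. We adapt Chevalley's argument for extending places. Suppose that
\[
1=\sum_{i=0}^na_iz^i=\sum_{j=0}^mb_jz^{-j},\qquad a_i,b_j\in\frp,
\]
with $n+m$ minimal. Then $n,m\ge1$, and by symmetry we may assume $n\ge m$. The second equation gives $(1-b_0)z^n=\sum_{j\ge1}b_jz^{n-j}$. Multiplying the first on the right by $1-b_0$, we obtain
\[
1=b_0+\sum_{i<n}a_i(1-b_0)z^i+\sum_{j\ge1}a_nb_jz^{n-j},
\]
against minimality. Hence, for $y=z$ or $y=z^{-1}$, the ideal $\sum_{i\ge0}\frp y^i$ of the algebra $\Lambda[y]=\sum_{i\ge0}\Lambda y^i$ is proper. The quotient is a nonzero homomorphic image of $\FF[y]$. So $\psi$ extends to a homomorphism $\Lambda[y]\to\wb{\FF}$, sending $y$ to some $\eta$.

Define $\iota(y)=\eta+s$. This makes $\cO$ a torsion-free, hence flat, $\FF[y]$-module. Therefore $\Lambda[y]\otimes_{\FF[y]}\cO$ embeds in $M_d(C\otimes_{\FF[y]}\cO)\subseteq M_d(\KK)$, with image $\Lambda'$. The extension of $\psi$ to $\Lambda[y]$ induces $\psi'$.

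\smallskip

Choose an idempotent $\veps\in\Lambda'$ with $\psi'(\veps)=1$ whose rank $r\ge1$ is as small as possible, and regard $\veps\Lambda'\veps$ as an algebra of operators on $\veps\KK^d$.

\smallskip

\noindent$\bullet$\quad \emph{If $a\in\veps\Lambda'\veps$ and $\psi'(a)=1$, then the characteristic polynomial of $a$ on $\veps\KK^d$ lies in $\cO[T]$ and is congruent to $(T-1)^r$ modulo $s$. In particular, $\det a\in1+s\cO$.}

Scale the characteristic polynomial to obtain $f\in\cO[T]$ with nonzero reduction $\bar f$ modulo $s$. Applying $\psi'$ to $f(a)=0$ gives $\bar f(1)=0$. By Hensel's Lemma for primitive polynomials \cite[II.4.6]{Neu}, $f=f_1f_2$ in $\cO[T]$, with $f_1$ monic, $\bar f_1=(T-1)^k$, $k\ge1$, and $\bar f_2(1)\ne0$. Since $f_2$ is a unit in the local ring $\cO[T]/(f_1)$, we can write $1=q_1f_1+q_2f_2$ in $\cO[T]$.

Then $\veps_1=(q_2f_2)(a)$ is an idempotent of $\veps\Lambda'\veps$ with $\psi'(\veps_1)=1$. By minimality, $\veps_1=\veps$, so $f_1(a)=f_1(a)\veps_1=0$. Every monic irreducible factor of the characteristic polynomial thus divides $f_1$. By Gauss' Lemma, it lies in $\cO[T]$ and reduces to a power of $T-1$.

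\smallskip

For $x\in X$, let $U(x)=\veps\,\iota\mu(x)\,\veps$, and extend $U$ to a homomorphism of monoids $X^*\to\End_\KK(\veps\KK^d)$.

\smallskip

\noindent$\bullet$\quad \emph{For every $w\in X_Z^*$, the operator $\iota(g_w)U(w)$ lies in $\veps\Lambda'\veps$ and has value $1$ under $\psi'$.}

Write $\veps=\sum_u\beta_u\iota\nu(u)$, with $u\in X_Z^*$ and $\beta_u\in\cO$, so that $\sum_u\beta_u\equiv1\pmod s$. If $w=x_1\cdots x_n$, then, as $Z$ is central,
\[
\iota(g_w)U(w)=\sum_{u_0,\dots,u_n}\beta_{u_0}\cdots\beta_{u_n}\,\iota\nu(u_0x_1u_1\cdots x_nu_n).
\]
The assertion follows.

\smallskip

\noindent$\bullet$\quad \emph{$\iota(z)$ is a unit of $\cO$.}

By Lemma \ref{le:star}(i), $z^m=g_w$ for some $m\ge1$ and some word $w$ that is a product of words $uvu'v'$. The two previous steps give
\[
\det U(uvu'v')=\det U(uu')\det U(vv')\in1+s\cO,
\]
so $\det U(w)\in1+s\cO$. They also give $\iota(z)^{mr}\det U(w)\in1+s\cO$. Hence $\iota(z)$ has valuation $0$.

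\smallskip

It follows that $\iota(C)\subseteq\cO$. So $\veps$ and all $U(w)$ have entries in $\cO$, and we may reduce modulo $s$. Let $\chi:Z\to\wb{\FF}^\times$ be the reduction of $\iota$, and let $\wb{U}$ be the reduction of $U$, acting on the $r$-dimensional space $\veps\cO^d/s\veps\cO^d$.

\smallskip

\noindent$\bullet$\quad \emph{$\chi(z)=1$.}

The operators $\chi(g_w)\wb{U}(w)$, $w\in X_Z^*$, form a monoid of unipotent operators. By Kolchin's Theorem (see \cite{Kap}), their common fixed space $\cW$ is nonzero. Every $\wb{U}(u)$ is invertible, because $\wb{U}(uu')$ is. For $v\in\cW$, $x\in X$ and $w\in X_Z^*$, we have
\[
\wb{U}(x')\,\chi(g_w)\wb{U}(w)\wb{U}(x)v=\chi(g_{x'wx})\wb{U}(x'wx)v=v=\wb{U}(x')\wb{U}(x)v.
\]
Cancelling $\wb{U}(x')$ shows that $\wb{U}(x)v\in\cW$. If $g_u=g_w$, then $\wb{U}(w'u)$ and $\wb{U}(w'w)$ are both the identity on $\cW$, so $\wb{U}(u)$ and $\wb{U}(w)$ agree on $\cW$. Thus $g_w\mapsto\wb{U}(w)\vert_\cW$ is a representation of $G$, in which $z$ acts as $\chi(z)^{-1}$. Now Lemma \ref{le:star}(ii) applies.

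\smallskip

To finish, take a long word $w\in X_Z^*$. Since $\iota(z-1)\in s\cO$, the hypothesis on $\mu$ shows that $a=\veps\,\iota\nu(w)\,\veps$ is zero modulo $s$. But $\psi'(a)=1$, so $\det a\in1+s\cO$ by the second step. This is a contradiction.
\end{proof}

\section{Loop algebras with ungraded radical}\label{se:construction}

Let $\cA=C\langle X\rangle$ be the free unital $C$-algebra on $X$, and let $\wh{\cA}=C\langle\!\langle X\rangle\!\rangle$ be the algebra of formal power series. Since $z$ is central, $\cA$ is $G$-graded by $\deg(z^kw)=z^kg_w$. The \emph{constant term} of a series, or of a matrix of series, is its coefficient at $\emptyset$.

\begin{df}
A \emph{frame} is a nonempty finite totally ordered set $I$ with a family $(\gamma_i)_{i\in I}$ of elements of $G$. The algebra $M_I(\cA)$ is then $G$-graded by
\begin{equation}\label{eq:elementary}
\deg(aE_{ij})=\gamma_i^{-1}\deg(a)\gamma_j.
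\end{equation}
We denote by $\cN_I$ the graded $C$-subalgebra of matrices whose constant term is strictly upper triangular.
\end{df}

For $r\in\cN_I$, the matrix $1-r$ is invertible in $M_I(\wh{\cA})$, and $r$ is quasi-regular in $\cN_I$ if and only if this inverse has entries in $\cA$.

Let $\Omega\subseteq X_Z^*$ be finite and let $\alpha=(\alpha_w)_{w\in\Omega}$ be a family of scalars with sum $1$. We call such a family \emph{admissible}. Let $S$ be the set of all prefixes of words in $\Omega$, including $\emptyset$ and the words themselves. Make $S$ a frame by putting shorter words first and setting $\gamma_u=g_u$. Define a unital $C$-algebra homomorphism $\varphi:\cA\to M_S(\cA)$ by
\begin{equation}\label{eq:phi}
\varphi(x)=\sum_{u,\,ux\in S}E_{u,ux}+\sum_{w\in\Omega}\alpha_wg_w\,x\,E_{w,\emptyset}\qquad(x\in X).
\end{equation}
One may think of a machine that reads a word of $\Omega$, copies the next letter, and starts again.

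By \eqref{eq:elementary}, each summand in \eqref{eq:phi} has degree $g_x$, so $\varphi$ is graded. Moreover, $\varphi(x)\in\cN_S$, and any product of $\lvert S\rvert$ elements of $\cN_S$ has zero constant term. Hence $\varphi$ extends continuously to $\wh{\cA}\to M_S(\wh{\cA})$.

For a frame $I$, make $I\times S$ a frame by comparing the $S$-components first, then the $I$-components, and setting $\gamma_{(i,u)}=g_u\gamma_i$. Applying $\varphi$ to each entry gives a graded homomorphism $M_I(\cA)\to M_{I\times S}(\cA)$, again denoted by $\varphi$. If $r$ has constant term $r_0$, then the constant term of $\varphi(r)$ is $r_0\otimes1$ plus a matrix that is strictly upper triangular with respect to the $S$-components. Therefore,
\[
\varphi(\cN_I)\subseteq\cN_{I\times S}.
\]

\begin{lemma}\label{le:paths}
Let $\mu:X^*\to M_d(C)$ be a homomorphism of monoids and put
\[
f_\mu=\sum_{v\in X^*}\mu(v)v,\qquad \Xi_u=\sum_{v:\,uv\in\Omega}\alpha_{uv}g_{uv}\mu(v)\quad(u\in S),\qquad\Xi=\Xi_\emptyset.
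\]
For $n\ge1$, the coefficient of $x_1\cdots x_n$ in the $(u_1,u_2)$ block of $\varphi(f_\mu)$ is
\[
\Xi_{u_1}\,\mu(x_1)\,\Xi\,\mu(x_2)\cdots\Xi\,\mu(x_n)\,\mu(u_2).
\]
\end{lemma}
\begin{proof}
Expand $\varphi(v)$ by means of \eqref{eq:phi}. The terms of its $(u_1,u_2)$ entry that are multiples of $x_1\cdots x_n$ correspond to the factorizations
\[
v=v_1x_1w_2x_2\cdots w_nx_nu_2,\qquad u_1v_1\in\Omega,\quad w_2,\dots,w_n\in\Omega.
\]
Such a factorization has coefficient $\alpha_{u_1v_1}g_{u_1v_1}\prod_{i\ge2}\alpha_{w_i}g_{w_i}$. Multiply by $\mu(v)$ and sum.
\end{proof}

We draw two consequences. First, let
\[
c=\sum_{x\in X}x,\qquad f=(1-c)^{-1}=\sum_{v\in X^*}v.
\]
Here $\mu=1$ and $\Xi=\sum_w\alpha_wg_w\equiv1\pmod{z-1}$. The constant term of $\varphi(f)_{\emptyset,\emptyset}$ is $1$, so for every admissible family
\begin{equation}\label{eq:protect}
\varphi(f)_{\emptyset,\emptyset}\equiv f\pmod{z-1}.
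\end{equation}
Second, a suitable family makes any given multiple of $z-1$ quasi-regular.

\begin{proposition}\label{pr:kill}
For any frame $I$ and any $r\in(z-1)\cN_I$, there is an admissible family such that $\varphi(r)$ is quasi-regular in $\cN_{I\times S}$.
\end{proposition}
\begin{proof}
The constant term $r_0$ of $r$ is nilpotent, and $1-r=(1-r_0)(1-q)$, where
\[
q=(1-r_0)^{-1}(r-r_0)=\sum_{1\le\lvert v\rvert\le\ell}q_vv,\qquad q_v\in M_I\bigl((z-1)C\bigr),
\]
for some $\ell\ge1$. It suffices to arrange that $\varphi\bigl((1-q)^{-1}\bigr)$ has entries in $\cA$.

We use the standard linear representation of a rational series (cf.\ \cite{BR}). Consider block matrices indexed by the words $u$ of length less than $\ell$, with blocks in $M_I(C)$. Let $\mu(x)$ have the block $q_{ux}$ in position $(u,\emptyset)$, the identity block in position $(u,ux)$ whenever $\lvert ux\rvert<\ell$, and zeros elsewhere. Extend $\mu$ multiplicatively to $X^*$. The $(\emptyset,\emptyset)$ block of $\mu(v)$ is the sum of $q_{v_1}\cdots q_{v_k}$ over all factorizations $v=v_1\cdots v_k$ with $1\le\lvert v_i\rvert\le\ell$. So $(1-q)^{-1}$ is a block of $f_\mu$.

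Modulo $z-1$, only the blocks in positions $(u,ux)$ survive, so $\mu(v)\equiv0$ when $\lvert v\rvert\ge\ell$. Theorem \ref{th:relation} gives an admissible family with $\Xi=0$. By Lemma \ref{le:paths}, no word of length at least $2$ occurs in $\varphi(f_\mu)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\FF$ be countable, let $G$ be a finitely generated group, and let $z\ne e$ be a central element satisfying \eqref{eq:star}. Let $\pi:G\to G/\langle z\rangle$ be the natural homomorphism. There are a countable $G/\langle z\rangle$-graded algebra $\cB$ and a simple $\cB$-module $\cV$ such that:
\begin{romanenumerate}
\item no nonzero homogeneous element of $\cB$ annihilates $\cV$;
\item $(z-1)L_\pi(\cB)\subseteq J\bigl(L_\pi(\cB)\bigr)$.
\end{romanenumerate}
Consequently, the radical of the $G$-graded algebra $L_\pi(\cB)$ is nonzero and contains no nonzero homogeneous element.
\end{theorem}

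\begin{proof}
We construct frames $I_k$ and graded $C$-algebra homomorphisms
\[
\cN_{I_0}\xrightarrow{\varphi_0}\cN_{I_1}\xrightarrow{\varphi_1}\cN_{I_2}\longrightarrow\cdots,
\]
each coming from an admissible family. Let $I_0$ be one point, with $\gamma=e$, so that $c\in\cN_{I_0}$. Fix an enumeration $k\mapsto(i_k,j_k)$ of all pairs of nonnegative integers, with $i_k\le k$. As soon as $I_i$ is defined, enumerate the countable set $(z-1)\cN_{I_i}$. At step $k$, apply Proposition \ref{pr:kill} to the image in $\cN_{I_k}$ of the $j_k$-th element of $(z-1)\cN_{I_{i_k}}$. This defines $\varphi_k$ and $I_{k+1}$.

Let $\cR$ be the direct limit. It is a countable $G$-graded $C$-algebra with $z\cR_g=\cR_{gz}$. Every element of the ideal $(z-1)\cR$ is quasi-regular by construction, so
\begin{equation}\label{eq:inJ}
(z-1)\cR\subseteq J(\cR).
\end{equation}

We claim that the image of $c$ in $\cB_0=\cR/(z-1)\cR$ is not quasi-regular. Let $\Phi_k=\varphi_{k-1}\circ\cdots\circ\varphi_0$, extended to $\wh{\cA}$. If the claim were false, there would be $k$ and $b\in\cN_{I_k}$ with
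\[
(1-\Phi_k(c))(1-b)\equiv1\pmod{z-1}.
\]
Multiplying on the left by $\Phi_k(f)$ would give $\Phi_k(f)\equiv1-b$, in which only finitely many words occur. However, \eqref{eq:protect} shows by induction that some diagonal entry of $\Phi_k(f)$ is congruent to $f=\sum_vv$ modulo $z-1$. This proves the claim.

Hence $\cB_0$ has a simple module $\cV$. The homogeneous elements of $\cB_0$ that annihilate $\cV$ span a graded ideal. Let $\cB$ be the quotient by this ideal, so that (i) holds. By Lemma \ref{le:loop}, $\cR\simeq L_\pi(\cB_0)$, which maps onto $L_\pi(\cB)$ as a $C$-algebra. So (ii) follows from \eqref{eq:inJ}.

Finally, $(z-1)(b\otimes g)=b\otimes gz-b\otimes g\ne0$ for $0\ne b\in\cB_{\pi(g)}$. On the other hand, $\cV$ is a simple $L_\pi(\cB)$-module on which $b\otimes g$ acts as $b$. By (i), $b\otimes g$ is not in the radical.
\end{proof}

\begin{remark}
By (ii), every simple module of $L_\pi(\cB)$ comes from $\cB$. This is the opposite of the abelian situation, where twisting $\cV$ by characters of $G$ gives simple modules of $L_\pi(\cB)$ on which $z$ acts by other scalars. By (i), the loop module $\cV\otimes\FF G$ is faithful for $L_\pi(\cB)$, so it does not embed in any product of simple modules.
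\end{remark}

\section{Central extensions}\label{se:central}

We now drop the assumptions on $G$ made in Section \ref{se:relations}. Condition \eqref{eq:star} turns out to be the only obstruction to lifting property (J) to a central extension.

\begin{theorem}\label{th:criterion}
Let $\FF$ be countable and let $Z$ be a central subgroup of $G$ such that $G/Z$ has property \textup{(J)} over $\FF$. The following are equivalent:
\begin{romanenumerate}
\item $G$ has property \textup{(J)} over $\FF$;
\item for every finitely generated subgroup $H\le G$ and every $e\ne z\in H\cap Z$, there is a finite quotient of $H$ in which the image of $z$ is not a $p$-element.
\end{romanenumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds over any field.
\end{theorem}

\begin{proof}
If (ii) fails for $H$ and $z$, then Theorem \ref{th:main} gives an $H$-graded algebra whose radical is not graded, so (i) fails.

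Assume (ii). By Proposition \ref{pr:known}(i), we may suppose that $G$ is finitely generated. Let $\cR$ be $G$-graded. Since $\wb{\FF}/\FF$ is algebraic, $J(\cR\otimes\wb{\FF})\cap\cR=J(\cR)$ \cite[Theorem 5.14]{Lam}. So we may also suppose that $\cR$ is a graded $\wb{\FF}$-algebra. By hypothesis, $J=J(\cR)$ is $G/Z$-graded.

Let $\rho$ be an irreducible representation of $G$ on a space $\cW$ over $\wb{\FF}$, with finite image of order $n$. Then $Z$ acts by a character $\chi$. For $a=\sum_{y\in Z}a_{gy}\in J$, homogeneous of degree $gZ$, put
\[
a^\chi=\sum_{y\in Z}\chi(y)a_{gy}.
\]
This depends on the choice of $g$ only up to a scalar, and these elements span an ideal $J^\chi$. We claim that $J^\chi\subseteq J$.

Let $\cV$ be a simple $\cR$-module, and let $r_g\in\cR_g$ act on $\cV\otimes_{\wb{\FF}}\cW$ as $r_g\otimes\rho(g)$. Apply Proposition \ref{pr:known}(ii) to the grading by $\rho(G)$. The resulting ideal $J'$ is spanned by elements that are homogeneous for this grading and annihilate $\cV$, so it annihilates $\cV\otimes\cW$. Hence so does $J^n$. But an element $a$ as above acts on $\cV\otimes\cW$ as $a^\chi\otimes\rho(g)$, with $\rho(g)$ invertible. It follows that $(J^\chi)^n\cV=0$, and so $J^\chi\cV=0$ by simplicity. This proves the claim.

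The characters $\chi$ obtained in this way form a monoid, as one sees by taking composition factors of tensor products. They separate the points of $Z$. Indeed, by (ii), any $e\ne y\in Z$ has an eigenvalue different from $1$ in the regular representation of some finite quotient, hence in one of its composition factors. So distinct elements of $Z$ define distinct characters of this monoid, and these are linearly independent by Dedekind's Lemma. Each $a_{gy}$ is therefore a linear combination of the elements $a^\chi$, and lies in $J$.
\end{proof}

\begin{corollary}\label{co:char0}
Let $\FF$ be countable of characteristic zero, and let $G$ be a central extension of a locally residually finite group. Then $G$ has property \textup{(J)} over $\FF$ if and only if $G$ is locally residually finite.
\end{corollary}
\begin{proof}
The quotient $G/Z$ has property (J) by Proposition \ref{pr:known}(iii). If $H\le G$ is finitely generated, each element of $H\setminus Z$ survives in a finite quotient of $H$. So condition (ii) of Theorem \ref{th:criterion} says exactly that every such $H$ is residually finite.
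\end{proof}

The corollary applies to all central extensions of linear groups, by Malcev's Theorem, and to all center-by-metabelian groups, by a theorem of P.~Hall \cite{H59}.

\section{Ordered groups}\label{se:examples}

The groups below are variants of the center-by-metabelian groups of P.~Hall \cite{H54}. Fix a function $\kappa:\ZZ\to\ZZ$ that takes the value $1$. Let $N_\kappa$ be the group of triples $(a,b,k)$, where $a,b:\ZZ\to\ZZ$ have finite support and $k\in\ZZ$, with multiplication
\[
(a,b,k)(a',b',k')=\Bigl(a+a',\;b+b',\;k+k'+\sum_{i,j}\kappa(i-j)a(i)b'(j)\Bigr).
\]
Let $t$ be the automorphism that shifts both $a$ and $b$ by one step, and put $G_\kappa=N_\kappa\rtimes\langle t\rangle$. Write $\delta_i$ for the characteristic function of $\{i\}$. The elements $x_i=(\delta_i,0,0)$, $y_j=(0,\delta_j,0)$ and $z=(0,0,1)$ satisfy
\begin{equation}\label{eq:hall}
tx_it^{-1}=x_{i+1},\qquad ty_jt^{-1}=y_{j+1},\qquad x_iy_j=z^{\kappa(i-j)}y_jx_i,
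\end{equation}
and $z$ is central. So $G_\kappa$ is generated by $x_0$, $y_0$ and $t$, and $G_\kappa/\langle z\rangle\simeq\ZZ^2\wr\ZZ$.

The group $G_\kappa$ has a two-sided invariant total order. Let $\lambda(a)$ be the last nonzero value of $a$, with $\lambda(0)=0$. Declare $(a,b,k)t^m$ positive if the first nonzero number among $m,\lambda(a),\lambda(b),k$ is positive. The positive elements are closed under products and conjugation, and exactly one of $g$, $g^{-1}$ is positive for each $g\ne e$.

If $t$ has order $n$ in a finite quotient of $G_\kappa$, then $x_n$ and $x_0$ have the same image there. By \eqref{eq:hall},
\begin{equation}\label{eq:dies}
z^{\kappa(n)-\kappa(0)}\text{ is trivial in this quotient.}
\end{equation}

\begin{theorem}\label{th:ordered}
Let $G=G_{\delta_0}$, a three-generated solvable ordered group. Over every countable field there is a finitely generated unital $G$-graded algebra whose Jacobson radical is not graded.
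\end{theorem}

\begin{proof}
By \eqref{eq:dies}, $z$ is trivial in every finite quotient of $G$. So Theorem \ref{th:main} gives a countable $G$-graded algebra $\cR$ with ungraded radical. We realize $\cR^1$ as a corner of a finitely generated algebra, by a graded form of a standard device.

Let $r_n$, $n\in\ZZ$, be homogeneous elements spanning $\cR$, with $\deg r_n=h_n$. Consider matrices over $\cR^1$ indexed by $G\times\ZZ$, with finitely many nonzero entries in each row and column. Assign degrees by \eqref{eq:elementary}, with $\gamma_{(g,n)}=g$. Let $\cS$ be the unital algebra generated by the following matrices:
\begin{gather*}
E=E_{(e,0),(e,0)},\qquad \sum_nr_nE_{(h_n,n),(e,n)},\qquad\sum_{g,n}E_{(g,n),(g,n\pm1)},\\
\sum_{g,n}E_{(g,n),(gh,n)}\quad\bigl(h\in\{x_0^{\pm1},y_0^{\pm1},t^{\pm1}\}\bigr).
\end{gather*}
Those in the first line have degree $e$, and those in the second have degree $h$. Hence $\cS$ is $G$-graded. It contains all matrix units, and so $E\cS E=\cR^1E$. Then
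\[
J(\cS)\cap E\cS E=J(E\cS E)=J(\cR)E.
\]
This is not a graded subspace, so $J(\cS)$ is not graded.
\end{proof}

In positive characteristic, the group can even be residually finite.

\begin{example}\label{ex:resp}
Let $p>0$. Put $\kappa(0)=0$ and, for $i\ne0$, let $\kappa(i)$ be the largest power of $p$ dividing $i$. By \eqref{eq:dies}, $z$ satisfies \eqref{eq:star}. So $G_\kappa$ does not have property (J) over any countable field of characteristic $p$.

Nevertheless, $G_\kappa$ is residually a finite $p$-group. For any power $q$ of $p$, the function $\kappa$ has period $q$ modulo $q$. Summing $a$ and $b$ over the residue classes modulo $q$, and reducing their values, $k$ and $m$ modulo $q$, defines a homomorphism onto a finite $p$-group. Any given nontrivial element survives for large $q$. Thus ``$p'$-groups'' cannot be replaced by ``groups'' in Proposition \ref{pr:known}(iii), even if $G$ is ordered.
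\end{example}

\begin{example}
Let $\Gamma$ be a torsion-free subgroup of finite index in $\mathrm{Sp}_4(\ZZ)$, and let $G$ be its preimage in the universal cover of $\mathrm{Sp}_4(\RR)$. This is a central extension of $\Gamma$ by an infinite cyclic group $\langle y\rangle$, so it is torsion-free and finitely presented. Deligne \cite{Del} proved that $y^2$ lies in every subgroup of finite index. By Theorem \ref{th:main}, $G$ does not have property (J) over any countable field.
\end{example}

\section{Uncountable fields}\label{se:uncountable}

Countability entered the proof of Theorem \ref{th:main} only through an enumeration, but it cannot be dropped.

\begin{theorem}\label{th:uncountable}
Let $\FF$ be uncountable and let $Z=\langle z\rangle$ be an infinite cyclic central subgroup of $G$. If $G/Z$ has property \textup{(J)} over $\FF$, then so does $G$.
\end{theorem}

\begin{proof}
Let $\cR$ be $G$-graded, let $J=J(\cR)$, and let $\varrho:\cR\to\End_\FF(\cV)$ be an irreducible representation. Put $\cE=\End_\FF(\cV)\otimes\FF G$ and define a homomorphism $\tau:\cR\to\cE$ by $\tau(r_g)=\varrho(r_g)\otimes g$. We must show that $\tau(J)=0$.

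The element $\theta=z-1$ is central in $\cE$ and is not a zero divisor. For each finite set $Y\subseteq G$ there is an integer $N$ such that no nonzero element of $\theta^N\cE$ has support in $Y$. This is seen by writing the part supported on each coset of $Z$ as a Laurent polynomial in $z$.

Since $J$ is $G/Z$-graded and $\varrho(J)=0$, we have $\tau(J)\subseteq\theta\cE$. Suppose that $\tau(J)\ne0$, and take $k\ge1$ maximal with $\tau(J)\subseteq\theta^k\cE$. For $a\in J$, let $\partial(a)\in\End_\FF(\cV)$ be the image of $\theta^{-k}\tau(a)$ under the augmentation of $\FF G$. There is a $G/Z$-homogeneous $a\in J$ with $\tau(a)\notin\theta^{k+1}\cE$, and then $\partial(a)\ne0$. We have $\partial(ra)=\varrho(r)\partial(a)$ for $r\in\cR$. Since $\cV$ is simple, after replacing $a$ by a suitable $ra$ we may assume that $\partial(a)$ fixes a nonzero vector. Then $b=\tau(a)$ is not nilpotent.

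For each $\lambda\in\FF^\times$, the inverse $(1-\lambda b)^{-1}$ exists in $\cE$. Its support lies in the countable subgroup generated by the support of $a$. As $\FF$ is uncountable, one finite set $Y$ contains these supports for infinitely many values $\lambda_1,\lambda_2,\dots$ of $\lambda$. By partial fractions,
\[
b^{m-1}\prod_{i=1}^m(1-\lambda_ib)^{-1}
\]
is a linear combination of the elements $(1-\lambda_ib)^{-1}$, so it has support in $Y$. It also lies in $\theta^{m-1}\cE$. Hence it vanishes for large $m$, and $b$ is nilpotent, a contradiction.
\end{proof}

The group $\ZZ^2\wr\ZZ$ is residually a finite $\ell$-group for every prime $\ell$, as the reductions in Example \ref{ex:resp} show. So it has property (J) over every field, by Proposition \ref{pr:known}(iii). Together with Theorems \ref{th:ordered} and \ref{th:uncountable}, this gives the following.

\begin{corollary}
The ordered group $G_{\delta_0}$ has property \textup{(J)} over $\FF$ if and only if $\FF$ is uncountable.
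\end{corollary}

We do not know whether some torsion-free group fails to have property (J) over $\CC$. Nor do we describe all groups with property (J) over $\QQ$. Every such group has a semiprimitive rational group algebra, so that question is tied to the semiprimitivity problem for group algebras, which is not addressed here.

\end{document}
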